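# A converse to Springer theory and the uniqueness of the wreath Springer correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu and Lai realized $\mathbb Q[\Sigma_m\wr\Sigma_d]$ as a proper subalgebra of the top homology of a Steinberg variety. We determine all finite groups whose integral group ring is the entire convolution ring of a symplectic variety, compatibly with transposition and cup product. They are exactly the extended Weyl groups $W\rtimes\Omega$. In the conical case we also classify the varieties. For $m\ge3$ and $d\ge 2$, it follows that $\Sigma_m\wr\Sigma_d$ has an exact integral realization, that its geometry is forced, and that no symplectic resolution realizes this group.

## 1. Introduction

### Known results

For the Springer resolution $T^*\mathcal B\to\mathcal N$, the top Borel–Moore homology of the Steinberg variety is the group ring of the Weyl group [KL, CG].

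Hsu and Lai [HL] treat $\Sigma_m\wr\Sigma_d$ using $d!$ disjoint copies of $(T^*\mathrm{Fl}_m)^d$. They obtain a Bruhat decomposition, realize the rational group algebra as a proper subalgebra of the top homology, and deduce a Springer correspondence matching Clifford theory.

The strongest results in this direction are the Springer correspondences for arbitrary disconnected reductive groups. They are due to [ABPS, AMS, DS] in characteristic zero and to Psaromiligkos–Riche [PR] for modular coefficients. McGerty and Nevins [MN] construct an action of the Namikawa Weyl group on the Springer sheaf of every conical symplectic resolution. Kato [Kat] and Shoji [Sh] give non-symplectic variants.

These are existence theorems for a given geometry. They do not say which groups can occur, whether the group determines the geometry, or whether a genuine symplectic resolution could replace the disconnected one of [HL]. We answer these questions.

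### New results

Varieties are complex and quasi-projective, and fibres carry their reduced structure. A *symplectic alteration* is a projective, surjective, generically finite morphism $\pi:Y\to X$, where $X$ is normal and $(Y,\omega)$ is smooth, connected and symplectic of dimension $2n$. Write
$$Y\xrightarrow{\ \mu\ }X'\xrightarrow{\ \nu\ }X$$
for its Stein factorization, so $\mu$ is a symplectic resolution. We call $\pi$ *conical* if $X'$ is affine and $\mathbb C^*$ acts on $Y$ so that $\omega$ has positive weight and $\mathbb C[X']$ is nonnegatively graded, with only constants in degree $0$.

Put $Z=Y\times_XY$, and let $A(\pi)=H^{BM}_{4n}(Z;\mathbb Z)$ be the convolution ring. Exchanging the factors of $Z$ gives an anti-involution $a\mapsto a^t$.

**Definition.** A *Springer realization* of a finite group $\Gamma$ is a symplectic alteration $\pi$ with a ring isomorphism $\mathbb Z[\Gamma]\cong A(\pi)$ such that:

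* **(S1)** $g^t=g^{-1}$ for all $g\in\Gamma$;
* **(S2)** $\Gamma$ acts on each $H^*(\pi^{-1}(x);\mathbb Q)$ by ring automorphisms.

**Theorem A.** *Let $\pi$ be a Springer realization of $\Gamma$. There is a semisimple Lie algebra $\mathfrak g$, possibly zero, with Weyl group $W$, flag variety $\mathcal B$ and nilpotent cone $\mathcal N$, such that:*

*(a) The map $\nu$ is the quotient by a finite group $\Omega$. This group acts on $Y$ and on the Dynkin diagram of $\mathfrak g$, and $\Gamma=W\rtimes\Omega$.*

*(b) Some fibre of $\mu$ is isomorphic to $\mathcal B$. If $\mathfrak g=0$, then $\mu$ is an isomorphism.*

*(c) If $\pi$ is conical, then $\mu$ is isomorphic to $T^*\mathcal B\times\mathbb C^{2k}\to\mathcal N\times\mathbb C^{2k}$ for some $k$, and $\Omega$ acts faithfully on $\{0\}\times\mathbb C^{2k}$.*

*Conversely, let $\Omega$ be a finite group of automorphisms of $\mathcal N\times\mathbb C^{2k}$ that acts faithfully on $\{0\}\times\mathbb C^{2k}$. Then $T^*\mathcal B\times\mathbb C^{2k}\to(\mathcal N\times\mathbb C^{2k})/\Omega$ is a Springer realization of $W\rtimes\Omega$. Every semidirect product defined by an action of a finite group on a Dynkin diagram occurs.*

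No reductive group appears in the hypotheses. The theorem produces one, and with it the Bruhat decomposition $G\rtimes\Omega=\bigsqcup_{\gamma\in\Gamma}B\gamma B$.

**Theorem B.** *Let $\Gamma=\Sigma_m\wr\Sigma_d$.*

*(a) The map*
$$\pi_{m,d}:(T^*\mathrm{Fl}_m\times\mathbb C^2)^d\longrightarrow\mathrm{Sym}^d(\mathcal N_m\times\mathbb C^2)$$
*is a Springer realization of $\Gamma$. Its Springer correspondence is that of [HL].*

*(b) Let $m\ge3$ and $d\ge2$. Every Springer realization of $\Gamma$ that is not a finite map has degree $d!$, and $\mathrm{Fl}_m^d$ is a fibre of $\mu$. If it is conical, then $Y\cong(T^*\mathrm{Fl}_m)^d\times\mathbb C^{2k}$. In particular, no symplectic resolution is a Springer realization of $\Gamma$.*

The existence statements replace the proper rational subalgebra of [HL] by the whole integral ring. They follow quickly from classical Springer theory. The main contribution is the classification, Theorems A(a)–(c) and B(b), which to my knowledge is new even for birational $\pi$. Namikawa [Na] characterizes $\mathcal N$ by the different hypothesis of being a complete intersection. Integral coefficients are necessary: Theorem A is false over $\mathbb Q$ (§8).

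## 2. Results used

In (F1) and (F2), $\varphi:Y\to V$ is any projective birational morphism with $V$ normal.

**(F1)** [Kal, Wi] The map $\varphi$ is semismall: if its fibres over a subvariety $S$ have dimension $c$, then $\dim S+2c\le2n$. Hence $\pi$ is semismall too. The variety $V$ is a finite union of symplectic leaves, which are smooth, connected and even-dimensional. Fibres over points of one leaf are isomorphic, because Hamiltonian flows lift to $Y$. Along a leaf of codimension 2, $\varphi$ is locally analytically the product of a smooth germ and the minimal resolution of an ADE singularity.

**(F2)** The fibres of $\varphi$ are rationally chain connected [HM, Cor. 1.5]. Every contracted rational curve moves in a family of dimension at least $2n-2$ [Wi, Cor. 2.2].

**(F3)** The cone $\overline{NE}(Y/X')$ has finitely many extremal rays, and each can be contracted. This is [KM, Thm. 3.25], applied to a small effective $\mathbb Q$-divisor $\Delta$ with $-\Delta$ relatively ample.

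**(F4)** [OSWW, Thm. 1.2] A Fano manifold whose elementary contractions are all smooth $\mathbb P^1$-fibrations is the complete flag variety of a semisimple group.

**(F5)** [BM; CG, §§8.6, 8.9] The ring $A=A(\pi)$ acts on $R\pi_*\mathbb Z$ and has a basis given by the $2n$-dimensional components of $Z$. Stratify $X$ compatibly with $\pi$. A stratum of codimension $2c$ is *relevant* if its fibres have dimension $c$. Each basis component maps onto the closure of a relevant stratum.

The algebra $A\otimes\mathbb C$ is semisimple, and each simple module is attached to a unique relevant stratum. Let $x$ lie in a relevant stratum $S$ of codimension $2c$. The simple constituents of $H^{2c}(\pi^{-1}(x);\mathbb C)$ are exactly the modules attached to $S$. None of them occurs in $H^j(\pi^{-1}(x);\mathbb C)$ for $j<2c$.

## 3. The extremal contractions

In §§3–5 we fix a Springer realization $\pi$ of $\Gamma$ and an ample class $\eta$ on $Y$.

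**Lemma 1.** *The map $\nu$ is a Galois cover, and its group $\Omega$ is a quotient of $\Gamma$. If $u\in A$ satisfies $u^tu=1$ and acts by a permutation on $H^0$ of a general fibre, then $u\in\Gamma$.*

*Proof.* Work over a dense open set where $\pi$ is finite étale. By (S2), each $g\in\Gamma$ restricts there to the graph of a deck transformation. Since $\Gamma$ spans $A$, every component of $Z$ over this open set is such a graph. So the cover is Galois and $\Gamma\to\Omega$ is onto.

Write $u=\sum a_gg$. By (S1), the coefficient of $1$ in $u^tu$ is $\sum a_g^2$. Thus $u=\pm g$, and the action on a general fibre fixes the sign. ∎

Put $\Gamma_0=\ker(\Gamma\to\Omega)$. The space $H^0$ of a general fibre is the regular representation of $\Omega$. Therefore the simple modules attached to the open stratum are exactly those on which $\Gamma_0$ acts trivially.

**Lemma 2.** *Let $\varphi:Y\to V$ contract an extremal ray of $\overline{NE}(Y/X')$. If its fibres over an irreducible subvariety $S_1$ have dimension $c\ge2$, then $\dim S_1+2c<2n$.*

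*Proof.* Suppose $\dim S_1+2c=2n$, and let $e$ be the generic fibre dimension of $S_1\to X$. Semismallness of $\pi$ gives $(\dim S_1-e)+2(c+e)\le2n$, so $e=0$. A general point $x$ of the image therefore lies in a relevant stratum of codimension $2c$. The fibre $\pi^{-1}(x)$ contains an irreducible $c$-dimensional variety $\Phi$ contracted by $\varphi$.

By (S2), the class
$$q=\sum_{g\in\Gamma}(g\eta)^2\in H^4(\pi^{-1}(x);\mathbb Q)$$
is invariant, and multiplication by $q$ is a $\Gamma$-linear map $H^{2c-4}\to H^{2c}$. By (F5) this map is zero.

Each $g\eta$ is a divisor class on $Y$, because $g$ is an algebraic correspondence. All curves in $\Phi$ lie on one ray. Hence $g\eta|_\Phi\equiv\lambda_g\eta|_\Phi$ with $\lambda_g\in\mathbb Q$ and $\lambda_1=1$. This gives the contradiction
$$0=\int_\Phi q\,\eta^{c-2}=\Big(\sum_g\lambda_g^2\Big)\int_\Phi\eta^c>0.\qquad∎$$

Positive definite quadratic relations are also used by Watanabe [Wa] to control contractions of projective manifolds. The next lemma excludes the configuration called $\mathbb U_n$ in [AW].

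**Lemma 3.** *Let $E$ be a $\mu$-exceptional prime divisor. A general fibre of $E\to\mu(E)$ is a disjoint union of smooth rational curves $C$ with $E\cdot C=-2$.*

*Proof.* By (F1), $\mu(E)$ is the closure of a leaf of codimension 2. Over a general point $x'$ of it, $E$ consists of one monodromy orbit of curves in an ADE configuration. Two curves in one orbit can meet only if the type is $A_{2l}$ and some loop flips the diagram. Suppose this happens.

Put $x=\nu(x')$. The group $\Omega$ is transitive on $\nu^{-1}(x)$. So $L=H_2(\pi^{-1}(x);\mathbb Z)$, with the intersection form of a transversal surface, is up to sign a sum of root lattices of type $A_{2l}$. We have $H^2(\pi^{-1}(x);\mathbb Z)=L^*\supset L$.

Let $g\in\Gamma_0$. Near $x$, the cycle $g-1$ lies over the stratum through $x$. It therefore acts on $L^*$ by a map
$$u\mapsto\sum a_{CC'}\langle u,C'\rangle C,\qquad a_{CC'}\in\mathbb Z,$$
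where $C,C'$ run over the curves in the fibre. The transposed cycle acts by the adjoint map. By (S1), $g$ is an isometry, and it acts trivially on $L^*/L$.

Modulo the Weyl group of $L$, the isometries of $L$ are the signed permutations of its summands. These act faithfully on $L^*/L$, which is a power of $\mathbb Z/(2l+1)$. So $g$ acts on the summand belonging to $x'$ by an element of $\Sigma_{2l+1}$.

This element commutes with the flip $-w_0$, so it fixes the unique letter fixed by $w_0$. Hence $\Gamma_0$ fixes the nonzero vector $(2l+1)\varepsilon_{l+1}-\sum_j\varepsilon_j$ in that summand. Since $\Gamma_0$ is normal, $H^2(\pi^{-1}(x);\mathbb C)$ then contains a module attached to the open stratum. This contradicts (F5). ∎

**Proposition 4.** *The exceptional locus $E$ of an extremal contraction $\varphi:Y\to V$ is a smooth prime divisor. It has a smooth $\mathbb P^1$-fibration $p:E\to M$ whose fibres span the ray. Moreover $T_p=(TE)^\perp$ and $N_{E/Y}\cong T_p^{-1}$.*

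*Proof.* **Step 1: the family.** Choose a $\varphi$-contracted rational curve of minimal $\eta$-degree. By (F2), it belongs to a component $M$ of the normalized space of rational curves [Ko, II.2] with $\dim M\ge2n-2$. Let $p:\mathcal U\to M$ be the universal $\mathbb P^1$-fibration, and let $e:\mathcal U\to Y$ be the evaluation map.

By minimality the family is unsplit, so the induced map $\beta:M\to V$ is proper. By bend-and-break [Ko, II.5], only finitely many members pass through two given distinct points. Counting pairs of points on a curve gives, for each irreducible $D\subset M$,
$$\dim D+2\le\dim\beta(D)+2c_D,\tag{1}$$
where $c_D\ge1$ is the dimension of the $\varphi$-fibre over a general point of $\beta(D)$.

Take $D=M$. Lemma 2 and (F1) force $c_M=1$ and $\dim M=\dim\beta(M)=2n-2$. Thus $E=e(\mathcal U)$ is a prime divisor. By Lemma 3 it is negative on the ray, so it is the whole exceptional locus. The fibres of $\varphi$ are connected, so Lemma 3 also shows that $\varphi(E)$ is the closure of a leaf $\Lambda$ of type $A_1$.

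Put $M^\circ=\beta^{-1}(\Lambda)$. The map $M^\circ\to\Lambda$ is finite and birational, hence an isomorphism. So $e$ identifies $p^{-1}(M^\circ)$ with $\varphi^{-1}(\Lambda)$.

**Step 2: $M\setminus M^\circ$ has codimension at least 2.** Suppose it contains a prime divisor $D$. Let $\Lambda_1$ be the leaf through the general point of $\beta(D)$, so $\dim\Lambda_1\le2n-4$. By (1), $\dim\Lambda_1+2c_D\ge2n-1$. The left side is even, so it is at least $2n$, and $c_D\ge2$. This contradicts Lemma 2.

**Step 3: $E$ is smooth.** For a local equation $h$ of $E$, let $\xi_h$ be its Hamiltonian vector field. The rule $h\mapsto\xi_h|_E$ defines a map $\xi:\mathcal O_E(-E)\to TY|_E$.

Over $M^\circ$, both $e^*\xi$ and $de:T_p\to e^*TY$ are isomorphisms onto $(TE)^\perp$. For $de$, this holds because on each fibre $T_p\otimes TE$ is ample, so $\omega$ vanishes on it. Since $\mathcal U$ is normal, Step 2 extends the resulting identification to an isomorphism
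$$\theta:T_p\xrightarrow{\sim}e^*\mathcal O(-E),\qquad de|_{T_p}=e^*\xi\circ\theta.$$

Thus each curve of the family has local parametrizations $\gamma$ satisfying $\gamma'(z)=f(z)\,\xi_h(\gamma(z))$, with $f$ holomorphic and invertible. If $\xi_h$ vanished at $\gamma(0)$, uniqueness for ordinary differential equations would make $\gamma$ constant. Every point of $E$ lies on a curve of the family, so $dh$ never vanishes on $E$. Hence $E$ is smooth.

The curves are now leaves of the regular foliation $(TE)^\perp$, so two that meet coincide. Therefore $e:\mathcal U\to E$ is finite and birational, hence an isomorphism. The formula for the normal bundle is given by $\theta$. ∎

## 4. Proof of Theorem A(a) and (b)

Let $p_i:E_i\to M_i$, for $1\le i\le r$, be the fibrations attached to the extremal rays, and let $C_i$ be the class of a fibre. If $r=0$, then $\mu$ is an isomorphism, and the arguments below apply with $\mathfrak g=0$.

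Put $T_i=[E_i\times_{M_i}E_i]\in A$. The excess intersection formula gives $T_i^2=(E_i\cdot C_i)T_i=-2T_i$. Hence
$$s_i=1+T_i$$
satisfies $s_i^t=s_i$ and $s_i^2=1$. By Lemma 1, $s_i\in\Gamma_0$. Let $W'\subset\Gamma_0$ be the finite group generated by the $s_i$.

The element $s_i$ acts on divisor classes by $D\mapsto D+(D\cdot C_i)E_i$. These are the reflections familiar from the work of Markman and Namikawa (see [MN]). Thus $W'$ acts on $N^1(Y/X')$ and on its dual $N_1(Y/X')$. The determinant is a character $\operatorname{sgn}$ with $\operatorname{sgn}(s_i)=-1$. For a $W'$-invariant inner product on $N_1(Y/X')$,
$$E_i\cdot C=-2\,\frac{(C,C_i)}{(C_i,C_i)}.\tag{2}$$

The divisor $E_i$ determines $p_i$, so the $E_i$ are distinct, and $E_i\cdot C_j\ge0$ for $i\ne j$. The $C_i$ therefore have pairwise nonpositive inner products and lie in an open half-space. So they are linearly independent, and form a basis of $N_1(Y/X')$.

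**Lemma 5.** *The map $\mu$ is the only projective crepant resolution of $X'$. The group $\Omega$ acts on $Y$, permutes the $E_i$, and $\Gamma=\Gamma_0\rtimes\Omega$.*

*Proof.* Another such resolution $Y_1$ is symplectic. By (F1), it agrees with $Y$ over the leaves of codimension at most 2, and hence in codimension one. The strict transform of an ample divisor on $Y_1$ is positive on a general fibre of each $p_i$. It is therefore $\mu$-ample by Kleiman's criterion. So $Y$ and $Y_1$ are the relative Proj of the same sheaf of algebras.

Applying this to $\tau\circ\mu$ lifts each $\tau\in\Omega$ to $Y$. The lift permutes the extremal rays, and its graph lies in $\Gamma$ by Lemma 1. ∎

Call a fibre of any $p_i$ a *line*. Call a subset of $Y$ *saturated* if it contains every line that it meets. The next two lemmas adapt ruled surface and Bott–Samelson arguments from [OSWW].

**Lemma 6.** *A saturated set is a union of fibres of $\mu$.*

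*Proof.* By (F2), it suffices to join any two points of a contracted irreducible rational curve $C$ by a chain of lines. We induct on $\eta\cdot C$.

The class of $C$ is a nonnegative combination of the $C_i$, and $(C,C)>0$. By (2), $E_i\cdot C<0$ for some $i$, so $C\subset E_i$. If $C$ is a line, we are done.

Otherwise, pull $p_i$ back along $\mathbb P^1\to C\to M_i$, where the first map is the normalization. This gives a Hirzebruch surface with a section $C'$ mapping onto $C$, and $C'^2=-E_i\cdot C>0$. Hence $C'\equiv C_0+bf$, where $C_0$ is a minimal section, $f$ is a fibre and $b>0$. The image of $C_0$ is a contracted rational curve of smaller degree. Every point of $C$ is joined to it by a line, so induction applies. ∎

**Lemma 7.** *Suppose a fibre $F$ of $\mu$ has an irreducible component contained in every $E_i$. Then $F$ is the flag variety $\mathcal B$ with Cartan matrix $(-E_i\cdot C_j)$, and $W'$ surjects onto its Weyl group $W$.*

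*Proof.* Let $F'$ be that component. The set $p_i^{-1}p_i(F')$ is irreducible, lies in $F$ and contains $F'$, so it equals $F'$. By Lemma 6, $F'=F$. Each map $F\to p_i(F)$ is smooth, so the singular locus of $F$ is saturated. By Lemma 6 again, it is empty.

Let $F_0$ be a point of $F$. Define successively $F_{j+1}=F_j\times_{M_i}E_i\to F$, choosing $i$ so that the image grows. By Lemma 6 this is possible until the image is $F$. We obtain a tower of $\mathbb P^1$-bundles with sections that surjects onto $F$. Its curve classes are spanned by the fibres of its stages, and these map to lines. Hence the $C_i$ span $N_1(F)$.

It follows that $N_1(F)\cong N_1(Y/X')$ and that the $C_i$ generate $\overline{NE}(F)$. Since $-K_F\cdot C_i=2$, the variety $F$ is Fano. Its elementary contractions are the maps $p_i|_F$, so (F4) applies. Finally, $-E_i|_F=c_1(T_{p_i})$ is the $i$-th simple root, so $s_i$ acts on $N^1(F)$ as the $i$-th simple reflection. ∎

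**Lemma 8.** *There is a closed irreducible subvariety $S'\subset X'$ over which all fibres of $\mu$ are isomorphic to $\mathcal B$. It has codimension $2\dim\mathcal B$, and it is the image of a $2n$-dimensional component $\Theta$ of $Y\times_{X'}Y$.*

*Proof.* The cycle $\sigma=\sum_{w\in W'}\operatorname{sgn}(w)\,w$ is supported on $Y\times_{X'}Y$. It is nonzero because $\Gamma$ is a basis of $A$. Since $T_i\sigma=-2\sigma$, it is supported on $E_i\times Y$ for every $i$.

Let $\Theta$ be a component of its support. Let $P\subset\bigcap_i E_i$ be the first projection of $\Theta$, and put $S'=\mu(P)$. By semismallness, over a general point of $S'$ the variety $\Theta$ contains a product of two components of the $\mu$-fibre, each of dimension $\frac12\operatorname{codim}S'$. By Lemma 7, that fibre is $\mathcal B$, and it lies in $P$.

The irreducible variety $p_i^{-1}p_i(P)$ contains $P$ and agrees with it over a dense open subset of $S'$. So it equals $P$. By Lemma 6, $P=\mu^{-1}(S')$, and Lemma 7 applies to every fibre over $S'$. ∎

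**Lemma 9.** *We have $\Gamma_0=W'\cong W$.*

*Proof.* We know that $|W|\le|W'|\le|\Gamma_0|$. It suffices to show that $|\Gamma_0|$ divides $|W|$.

Put $c=\dim\mathcal B$, and let $x$ be a general point of $S=\nu(S')$. By Lemma 5, $\pi^{-1}(x)$ is a disjoint union of copies of $\mathcal B$. Thus
$$H^{2c}(\pi^{-1}(x);\mathbb Z)=\bigoplus_{x'\in\nu^{-1}(x)}\mathbb Z\,u_{x'}.$$

Over a general point of $S'$, the variety $P$ is a smooth $\mathcal B$-fibration of codimension $c$ in $Y$, and $\Theta=P\times_{S'}P$. As $\mathcal B$ has no nonzero holomorphic 1-forms or 2-forms, $T\mathcal B$ is $\omega$-orthogonal to $TP$. Comparing ranks gives $N_{P/Y}|_{\mathcal B}\cong T^*\mathcal B$, whose Euler number is $(-1)^c|W|$. Therefore
$$\Theta u_{x'}=\begin{cases}(-1)^c|W|\,u_{x'}&\text{if }x'\in S',\\0&\text{otherwise.}\end{cases}\tag{3}$$

An element $g\in\Gamma_0$ acts trivially on the sheaf $\pi_*\mathbb Q$, because it does so on a dense open set. By (S2), it preserves each summand $\mathbb Zu_{x'}$, and so acts on it by a sign. This sign is locally constant on a dense Zariski open subset of the irreducible variety $S'$. It therefore takes a single value $\chi(g)$ there.

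By (3), $g\Theta-\chi(g)\Theta$ kills the simple modules attached to the dense stratum of $S$. No other relevant stratum is contained in $S$, because all fibres over $S$ have dimension $c$. So $\Theta$ kills all the other simple modules. Semisimplicity gives $g\Theta=\chi(g)\Theta$ for every $g\in\Gamma_0$.

In the integral group ring, this means that
$$\Theta=\Big(\sum_{g\in\Gamma_0}\chi(g)\,g\Big)\,b\qquad\text{for some }b\in\mathbb Z[\Gamma].$$
For $x'\in S'$, the coefficient of $u_{x'}$ in $\Theta u_{x'}$ is then divisible by $|\Gamma_0|$. By (3), this coefficient is $\pm|W|$. ∎

The group $\Omega$ preserves the matrix $(E_i\cdot C_j)$, so it acts on the Dynkin diagram. Lemmas 5, 8 and 9 now prove Theorem A(a) and (b).

## 5. The conical case

Assume $\pi$ is conical. Let $R=\mathbb C[X']$, let $o$ be the vertex and let $\mathfrak m$ be its ideal. The Poisson bracket has degree $-w<0$. The set $S'$ is closed and $\mathbb C^*$-stable, so it contains $o$. Hence $F=\mu^{-1}(o)\cong\mathcal B$.

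**The conormal bundle.** Let $\mathcal I$ be the ideal sheaf of $F$. Since $F$ is isotropic, $\omega$ gives an exact sequence
$$0\to TF\to\mathcal I/\mathcal I^2\cong TF^\perp\to Q\to0,$$
where $Q$ is a symplectic bundle of some rank $2k$.

Along a fibre of $p_i$, the symplectic bundle $TE_i/T_{p_i}=p_i^*TM_i$ is trivial and $TF/T_{p_i}$ is a constant subbundle. So $Q$ is trivial on every line.

On a $\mathbb P^1$-bundle with a section, a fibrewise trivial vector bundle is the pullback of its restriction to the section. By induction, $Q$ becomes trivial on a Bott–Samelson resolution of $F$. By the projection formula, $Q$ is trivial.

We use the following results of Kostant and Hesselink [He]: $H^1(\mathcal B,\mathrm{Sym}^jT\mathcal B)=0$ for all $j$, and $\bigoplus_jH^0(\mathcal B,\mathrm{Sym}^jT\mathcal B)=\mathbb C[\mathcal N]$ is generated by $H^0(T\mathcal B)=\mathfrak g$.

They give $\mathcal I/\mathcal I^2\cong TF\oplus\mathcal O^{2k}$. By the theorem on formal functions, the completion of $R$ at $o$, filtered by order of vanishing along $F$, has associated graded ring $\mathbb C[\mathcal N\times\mathbb C^{2k}]$. This ring is generated in degree one. Hence $f\mapsto\xi_f|_F$ induces an isomorphism
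$$\mathfrak m/\mathfrak m^2\cong H^0(TF^\perp).$$
The form $(f,h)\mapsto\{f,h\}(o)$ on this space has rank $2k$ and radical $\mathfrak g$.

**The flat factor.** If $k>0$, choose homogeneous $f,h\in\mathfrak m$ with $\{f,h\}(o)=1$. By homogeneity, $\{f,h\}=1$. The derivations $\{f,\cdot\}$ and $\{h,\cdot\}$ commute. They have negative degree, so they are locally nilpotent. Thus $R$ is the tensor product of $\mathbb C[f,h]$ and their common kernel.

After $k$ such steps, $R=\mathbb C[\mathbb C^{2k}]\otimes R'$ as graded Poisson algebras. The graded maximal ideal $\mathfrak n$ of $R'$ is closed under the bracket, and $\mathfrak n/\mathfrak n^2\cong H^0(TF)=\mathfrak g$ as Lie algebras.

**The nilpotent cone.** We have $\{\mathfrak n^a,\mathfrak n^b\}\subset\mathfrak n^{a+b-1}$. So $\mathfrak n/\mathfrak n^j$, graded by $\deg-w$, is a finite-dimensional graded Lie algebra with nilpotent ideal $\mathfrak n^2/\mathfrak n^j$ and quotient $\mathfrak g$. By Mostow's equivariant Levi theorem, it has a graded Levi subalgebra.

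Take $j$ larger than twice the top degree of $\mathfrak n/\mathfrak n^2$ in the original grading. Since $\mathfrak n^j$ lies in degrees at least $j$, the Levi subalgebra lifts to a graded Lie subalgebra $\mathfrak g\subset\mathfrak n$. It generates $R'$ as an algebra.

Thus $\operatorname{Spec}R'$ is a closed irreducible Poisson subvariety of $\mathfrak g^*$. It is generically symplectic, so it is a coadjoint orbit closure. It contains $0$ and has dimension $2\dim\mathcal B$, so it equals $\mathcal N$.

Hence $X'\cong\mathcal N\times\mathbb C^{2k}$, and Lemma 5 gives $Y\cong T^*\mathcal B\times\mathbb C^{2k}$. The faithfulness assertion of (c) is proved in the next section.

## 6. Existence

Let $\mu:T^*\mathcal B\times\mathbb C^{2k}\to\mathcal N\times\mathbb C^{2k}$ be the Springer map. Classically, $s_i\mapsto1+T_i$ defines an isomorphism $\mathbb Z[W]\cong A(\mu)$ [KL; CG, §3.4]. Condition (S1) holds because $T_i^t=T_i$.

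Condition (S2) is also classical, and can be checked as follows. Over an open subset of the base, $T_i$ acts by $\iota_*p_i^*p_{i*}\iota^*$, where $\iota$ is the inclusion of $E_i$. The class $\kappa=c_1(N_{E_i/Y})$ satisfies $p_{i*}\kappa=-2$ and $p_{i*}\kappa^2=0$. Write $\iota^*u=a+\kappa b$ and $\iota^*v=a'+\kappa b'$, with $a,b,a',b'$ pulled back from $M_i$. Then
$$s_i(u)\,s_i(v)=uv-2\iota_*(ab'+ba')=s_i(uv).$$

Now let $\Omega$ be any finite group of automorphisms of $\mathcal N\times\mathbb C^{2k}$, and let $\pi$ be the composite of $\mu$ with the quotient map. Lemma 5, applied to $\mu$, shows that $\mu$ is the only projective crepant resolution. So $\Omega$ lifts to $Y$ and permutes the $s_i$. It preserves $\{0\}\times\mathbb C^{2k}$, which is the locus of the largest fibres.

We obtain a homomorphism $\mathbb Z[W\rtimes\Omega]\to A(\pi)$ satisfying (S1) and (S2). We have
$$Z=\bigcup_{\tau\in\Omega}Z_\tau,\qquad Z_\tau=\{(y,y'):\mu(y)=\tau\mu(y')\}.$$
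The summand $\mathbb Z[W]\tau$ maps isomorphically onto the span of the $|W|$ components of $Z_\tau$. So $A(\pi)$ has rank $|W||\Omega|$ exactly when distinct $Z_\tau$ share no component, and in that case the homomorphism is an isomorphism.

A component of $Z_1$ lies in $Z_\tau$ exactly when $\tau$ fixes its image in $\mathcal N\times\mathbb C^{2k}$ pointwise. These images are the sets $\overline{\mathcal O}\times\mathbb C^{2k}$, for nilpotent orbits $\mathcal O$. The smallest is $\{0\}\times\mathbb C^{2k}$. Hence the rank is $|W||\Omega|$ if and only if $\Omega$ acts faithfully on $\{0\}\times\mathbb C^{2k}$.

This completes (c) and proves the converse. To realize a given $W\rtimes\Omega$, let $\Omega$ act on $\mathfrak g$ by pinned automorphisms, and on $\mathbb C^{2k}$ by a faithful linear representation. Theorem A is proved. ∎

## 7. Wreath products

**Proof of Theorem B(a).** The first statement is §6 for $\mathfrak g=\mathfrak{sl}_m^d$ and $\Omega=\Sigma_d$.

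The relevant strata are the images of $\prod_i\mathcal O_{\lambda_i}\times\mathrm{Conf}_d(\mathbb C^2)$, indexed by multisets of $d$ partitions $\lambda_i$ of $m$. Let $\Sigma_\gamma\subset\Sigma_d$ be the stabilizer of the tuple $(\lambda_i)$. Choose $x_i\in\mathcal O_{\lambda_i}$, with $x_i=x_j$ whenever $\lambda_i=\lambda_j$. The fibre of $\pi_{m,d}$ consists of $d!$ copies of $\prod_i\mathcal B_{x_i}$, so it is the wreath Springer fibre of [HL].

Put $S^\gamma=\bigotimes_iS^{\lambda_i}$, and extend it to a module $\widetilde{S^\gamma}$ over $\Sigma_m\wr\Sigma_\gamma$ by permuting factors. By type A Springer theory, the top cohomology of the fibre is
$$\operatorname{Ind}_{\Sigma_m\wr\Sigma_\gamma}^{\Sigma_m\wr\Sigma_d}\big(\widetilde{S^\gamma}\otimes\mathbb Q[\Sigma_\gamma]\big).$$

Centralizers in $\mathrm{GL}_m$ are connected, so the monodromy factors through $\Sigma_\gamma$. It is realized by moving only the points of $\mathbb C^2$, and acts by right multiplication on $\mathbb Q[\Sigma_\gamma]$. The multiplicity space of $\psi\in\operatorname{Irr}\Sigma_\gamma$ is therefore $\operatorname{Ind}(\widetilde{S^\gamma}\otimes\psi)$. This is the correspondence of [HL]. ∎

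**Comparison with the construction of [HL].** Let a finite group $\Omega$ act on any symplectic resolution $\mu_0:Y_0\to X_0$. The disconnected map $Y_0\times\Omega\to X_0$ has convolution ring $\mathrm{Mat}_\Omega(A(\mu_0))$. The map $(a_{\sigma,\tau})\mapsto\sum_\tau a_{1,\tau}\tau$ identifies its $\Omega$-invariant subring with the crossed product $A(\mu_0)\rtimes\Omega$.

By the component count of §6, this crossed product is the full convolution ring of
$$Y_0\times U\to(X_0\times U)/\Omega,$$
for any faithful even-dimensional representation $U$. So Theorem A also governs all constructions of this disconnected kind.

In the case of [HL], the full ring is $\mathrm{Mat}_{d!}(\mathbb Z[\Sigma_m^d])$, and their subalgebra consists of the rational invariants. In particular their full rational algebra is semisimple, a point they left undecided.

**Proof of Theorem B(b).** By Theorem A, $\Gamma=W\rtimes\Omega$ with $W\ne1$. It suffices to show that $W$ has type $A_{m-1}^d$.

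Suppose some irreducible factor of $W$ has a nontrivial centre. Then the product of the central involutions of all such factors is central in $\Gamma$. But $\Gamma$ has trivial centre. So the factors of $W$ belong to the following list, and each has a unique minimal normal subgroup.

| Type | Minimal normal subgroup |
|---|---|
| $A_l$, with $l\ge2$, $l\ne3$ | alternating group of degree $l+1$ |
| $A_3$ | $(\mathbb Z/2)^2$ |
| $D_l$, with $l\ge5$ odd | $(\mathbb Z/2)^{l-1}$ |
| $E_6$ | simple group of order $25920$ |

In a product of such centreless groups, any nontrivial normal subgroup contains the minimal normal subgroup of some factor, as one sees by taking commutators with that factor. Hence the product of these subgroups over one $\Gamma$-orbit of factors is a minimal normal subgroup of $\Gamma$.

Apply this first to the base group $\Sigma_m^d$, whose centralizer in $\Gamma$ is trivial. It shows that $\Gamma$ has exactly one minimal normal subgroup, namely $K^d$, where $K$ is the minimal normal subgroup of $\Sigma_m$.

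Apply it next to $W$. Its factors must form a single orbit. If there are $a$ of them, each with minimal normal subgroup $K_1$, then $K_1^a\cong K^d$.

For $m\ne4$, the table forces type $A_{m-1}$ and $a=d$. For $m=4$, the group $\Gamma$ is solvable. This excludes $D_l$ and gives the same conclusion. Finally, $\deg\pi=|\Gamma|/|W|=d!$. ∎

## 8. Integral coefficients are necessary

Let $Y$ be the minimal resolution of $X'=\{uv=z^3\}$, with exceptional curves $C_1$ and $C_2$. Let $\tau$ exchange $u$ and $v$, and put $X=X'/\langle\tau\rangle$. The ring $A(\pi)$ has rank 6, with basis $1$, $\tau$ and the four classes $[C_a\times C_b]$.

Put $s_a=1+[C_a\times C_a]$. The group $\Gamma=\langle s_1s_2,\tau\rangle\cong\Sigma_3$ satisfies (S1) and (S2). Its two linear characters occur in $H^0$ of a general fibre, and its two-dimensional irreducible representation is $H^2(C_1\cup C_2)$. Hence $\mathbb Q[\Gamma]\cong A(\pi)\otimes\mathbb Q$.

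However, $\ker(\Gamma\to\Omega)\cong\mathbb Z/3$ is not a Weyl group. So Theorem A fails if the isomorphism is required only over $\mathbb Q$.
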